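\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Can nonlocality alone keep a secret?\\
From individual attacks to general attacks, and down to the local bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study key distribution against an adversary limited only by no-signaling, who may attack all
devices jointly and measure last. For symmetric three-input correlations we prove that a positive
key rate is possible if and only if a Bell inequality is violated. For the isotropic CHSH
correlation with nonlocal fraction $p$ we prove that $p>3-2\sqrt2\approx0.172$ suffices, and that
the threshold for one-way protocols is exactly $\sqrt5-2\approx0.236$. A singlet mixed with 20.7\%
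of white noise still yields a key. We also show that a joint attack on two pairs of devices breaks
the textbook advantage distillation protocol in a range where it resists individual attacks.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
In 2005, fourteen years after Ekert tied cryptography to Bell's theorem \cite{Ekert}, Gisin argued
that this tie has little to do with Hilbert spaces \cite{Gisin}. His example was the isotropic
correlation, with inputs $x,y\in\{0,1\}$ and outputs $a,b=\pm1$:
\beq
P(a,b|x,y)=\frac{1+ab\,(-1)^{xy}E}{4},\quad E=\frac{1+p}{2}. \label{iso}
\eeq
Here $p\in[0,1]$ is the nonlocal fraction. The CHSH value \cite{CHSH} is $2+2p$, and quantum
physics reaches $p=\sqrt2-1$. Reporting on work with Ac\'{\i}n and Masanes \cite{AGM}, he described
a key for $p>0.318$, or for $p\gtrsim0.09$ with two-way discussion, provided the adversary Eve
attacks each realization separately. He left two questions. Is there still a key when Eve is
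restricted by no-signaling only? And is a Bell violation exactly the condition for a key?

We answer the first question positively, for most of the nonlocal range that quantum physics can
reach. We answer the second positively for the three-input analog of (\ref{iso}). Both answers come
from one criterion: {\bf Alice and Bob can distill a key as soon as their two bits are more
correlated with each other than either can be with Eve}.

Section \ref{history} recalls what was known and section \ref{rules} fixes the rules. Sections
\ref{whole} and \ref{good} prove the criterion, which sections \ref{three} and \ref{two} then apply.

\section{Secrecy according to no-signaling}\label{history}
Barrett, Hardy and Kent gave the first protocol secure against every no-signaling attack
\cite{BHK}. It has zero rate and tolerates no noise. Noise was first handled for individual attacks
\cite{AGM,Scarani,AMP}. For (\ref{iso}), the best thresholds in those works are $0.236$ (one-way) and
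about $0.09$ (two-way), both obtained by adding noise to the raw bits \cite{Scarani}.

Positive rates against general attacks came with Masanes \cite{Masanes}, with H\"anggi, Renner and
Wolf \cite{HRW}, and with Masanes, Renner, Christandl, Winter and Barrett \cite{MRCWB}. The protocol
of \cite{MRCWB} tolerates 2.7\% of white noise on a singlet, and its authors note that the general
security of the CHSH protocol of \cite{AGM} remains open. The rate of \cite{HRW} is
$1-h(\delta)-\log_2(1+4\epsilon)$, where $h$ is the binary entropy, $\delta$ the error rate of the
raw key and $\epsilon$ the probability of losing the CHSH game. This is negative for every quantum
correlation of the form (\ref{iso}), and for a singlet with 8\% of white noise.

The second question has mostly been studied against quantum adversaries. Some nonlocal correlations
give no key if the inputs are announced \cite{Farkas21}. On the other hand, there are extremal quantum
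correlations arbitrarily close to the local set that give a key \cite{WBC,Farkas24}, and so do small
neighborhoods of them \cite{HKW}. Our three-input result is of another kind: white noise is added,
and the key survives until the correlation becomes local.

Our tools have known ancestors. Bounding Eve by rewriting a quantity modulo the no-signaling
identities is the method of \cite{Masanes,HRW}, and the facts that parities and random linear maps
amplify no-signaling secrecy are due to \cite{HRW}. Keeping one input private comes from \cite{AGM}.
Parity followed by repetition is the polarization method of Sahai and Vadhan \cite{SV}. Holenstein
and Renner \cite{HR} adapted it to one-way key agreement against a classical adversary, with the
same quadratic condition as ours. The two-way repetition step is Maurer's \cite{Maurer}, see also
\cite{Holenstein}. What we add is a proof that these steps withstand general no-signaling attacks
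when parities come first, and choices of private inputs on {\it both} sides that exploit this.

\section{The rules of the game}\label{rules}

\subsection{What Eve may do}
Alice and Bob hold $N$ devices each. A device takes an input from a finite set and returns $\pm1$.
Eve holds one more system, with input $\zeta$ and output $e$. The joint distribution
$Q(\mathbf a,\mathbf b,e|\mathbf x,\mathbf y,\zeta)$ is arbitrary, except that summing over the output
of any one of the $2N+1$ systems gives a result independent of that system's input. This is the
assumption of \cite{Masanes,HRW,MRCWB}. Without some such condition inside the laboratories, privacy
amplification is impossible \cite{HRW0}.

Alice and Bob have private randomness and an authenticated public channel. A protocol has a public
transcript $t$, and either aborts or outputs $\ell$-bit keys $K_A,K_B$. Let $\epsilon_{\rm cor}$ be the
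probability that it does not abort and $K_A\ne K_B$. Let
\beq
\epsilon_{\rm sec}=\sum_{t,k}\max_\zeta\sum_e\big|Q(k,t,e|\zeta)-2^{-\ell}Q(t,e|\zeta)\big|,
\eeq
where $k$ is the value of $K_B$ and $t$ runs over the transcripts without abort. So Eve may choose her
measurement knowing the transcript and even the key. The composable security parameter of
\cite{MRCWB} is at most $\epsilon_{\rm sec}+2\epsilon_{\rm cor}$.

We say that a correlation $P$ {\it yields key} if there are protocols with $\liminf\ell/N>0$ such that,
as $N\to\infty$,
\begin{itemize}
\item $\epsilon_{\rm sec}$ and $\epsilon_{\rm cor}$ tend to 0 uniformly in $Q$;
\item the abort probability tends to 0 when the devices are independent copies of $P$.
\end{itemize}
A protocol is {\it one-way} if Alice sends nothing but a final bit saying whether to abort.

The parties may start by relabeling inputs and outputs according to public random choices.
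Security holds for each relabeling. So if the averaged correlation yields key, then $P$ does.

\subsection{The cost of a function}\label{cost}
Consider some pairs of devices. A {\it box} is a nonnegative array
$R(\mathbf a,\mathbf b|\mathbf x,\mathbf y)$, not necessarily normalized, that obeys the no-signaling
condition for each device. For a function $F$ of the inputs and outputs, let $R[F]$ be
$\sum_{\mathbf a,\mathbf b}FR$ averaged over uniform inputs. Write $F\equiv F'$ if $R[F]=R[F']$ for all
boxes $R$.

Fixing the inputs and outputs of some pairs leaves a box on the others. Hence $F\equiv F'$ implies
$FG\equiv F'G$ for every function $G$ of other pairs.

Writing $P$ also for independent copies of the honest correlation, define the {\it cost}
\beq
\|F\|=\min_{F'\equiv F}P[\,|F'|\,].
\eeq
The cost obeys the triangle inequality. We have $\|F\|\le P[F]$ if $F\ge0$, and
$\|FG\|\le\|F\|\,\|G\|$ if $F$ and $G$ concern disjoint pairs.

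Every measurement of Eve splits the marginal box $\bar Q$ of Alice and Bob into boxes
$R_e=Q(\cdot,e|\cdot,\zeta)$ that sum to $\bar Q$. Therefore, whatever $\zeta$ is,
\beq
\sum_e|R_e[F]|\le\bar Q[\,|F'|\,]\quad\text{whenever }F'\equiv F. \label{eve}
\eeq
The right-hand side is something Alice and Bob can test.

For one pair, let $\av{f}_{xy}$ be the function equal to $f(a,b)$ times the number of input pairs when the
inputs are $(x,y)$, and to 0 otherwise. Thus $R[\av f_{xy}]=\sum_{a,b}f(a,b)R(a,b|x,y)$. Up to $\equiv$,
the function $\av a_{xy}$ does not depend on $y$, and we call it $A_x$. Likewise $B_y\equiv\av b_{xy}$.
Since $|a\pm b|=1\pm ab$,
\beq
\|A_x\pm B_y\|\le1\pm C_{xy},\qquad C_{xy}=P[\av{ab}_{xy}]. \label{link}
\eeq
All our cost estimates for single pairs are sums of such links.

\section{From one good bit to a whole key}\label{whole}
A {\it block protocol} uses a fixed number $n_0$ of pairs. The parties choose their inputs at random,
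read their outputs, talk, and end with a transcript $t$ and bits $\kappa_A,\kappa_B=\pm1$. Let $\omega$
be the ratio of their input distribution to the uniform one. Conditioning on all inputs and outputs, put
\begin{align*}
F_t&=\omega\Pr(t),\\
\Delta_t&=\omega\,[\Pr(t,\kappa_B=1)-\Pr(t,\kappa_B=-1)],\\
W_{\rm err}&=\omega\Pr(\kappa_A\neq\kappa_B).
\end{align*}
Note that $\sum_tF_t=\omega\equiv1$.

\medskip
{\bf Lemma 1.} {\it If some block protocol satisfies
\beq
P[W_{\rm err}]+\sum_t\|\Delta_t\|\le\tfrac1{100}, \label{goodbit}
\eeq
then $P$ yields key. If only Bob talks in the block protocol, the key protocol is one-way.}
\medskip

The hypothesis concerns honest devices only, while the conclusion covers all $Q$. The proof takes
the rest of this section.

\subsection{The protocol}
Choose $\Delta'_t\equiv\Delta_t$ attaining the costs, and put $W=W_{\rm err}+\sum_t|\Delta'_t|$. Then
$W\ge0$ and $P[W]\le0.01$. Fix an integer $g\ge4(1+\max W)$ and let $\lambda=2/g$. Take $n$ groups of $g$
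blocks, so that $N=ngn_0$.
\begin{enumerate}
\item In each group, Bob picks one {\it key block} uniformly and announces it. All other blocks are
{\it test blocks}.
\item On the test blocks both parties use uniform inputs, and Bob announces his data. The test is
passed if $\lambda\sum_{\rm test}W\le0.03\,n$. Otherwise Alice aborts, at the end.
\item On the key blocks they run the block protocol. Writing the resulting bits as 0 or 1 gives
$n$-bit strings $S_A$ and $S_B$.
\item Bob announces uniformly random binary matrices $M_1$ and $M_2$, with $r=\lceil0.3n\rceil$ and
$\ell=\lfloor n/2\rfloor$ rows, together with $M_1S_B$. His key is $M_2S_B$.
\item Alice finds a string $\hat S$ closest to $S_A$ with $M_1\hat S=M_1S_B$. Her key is $M_2\hat S$.
\end{enumerate}
The rate tends to $1/(2gn_0)$. For honest devices, $\lambda\sum_{\rm test}W$ is a sum of bounded
independent terms with total mean below $0.02\,n$. So the abort probability is exponentially small.

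\subsection{What the test certifies}
For $0\le w\le\max W$ we have $\lambda(1+w)\le1/2$, hence
\[
(1+w)e^{\lambda w}\le(1+w)(1+2\lambda w)\le1+2w .
\]
Let $w_1,\dots,w_g$ be values of $W$ on the blocks of one group, with sum $s$. Then
\[
\frac1g\sum_j(1+w_j)\prod_{i\ne j}e^{-\lambda w_i}\le e^{-\lambda s}(1+\lambda s)\le1 .
\]
Moreover $\ind_{\rm pass}\le\exp(0.03n-\lambda\sum_{\rm test}W)$. Average over the positions $J$ of the
key blocks, which are independent between groups, and then apply $\bar Q$. For every normalized box
$\bar Q$ this gives
\beq
\mathbb E_J\,\bar Q\Big[\ind_{\rm pass}\prod_{j\in J}(1+W_j)\Big]\le e^{0.03n}\le2^{0.044n}, \label{test}
\eeq
where $W_j$ is $W$ on block $j$. No independence between the devices has been used.

\subsection{The keys agree}
Let $d$ be the Hamming distance between $S_A$ and $S_B$. The expectation of $\ind_{\rm pass}2^d$ is the
left side of (\ref{test}) with $W_{\rm err}$ in place of $W$ in the product, and $W_{\rm err}\le W$. So the
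probability of passing with $d>n/20$ is at most $2^{-0.006n}$.

If $d\le n/20$, Alice can fail only if another string within distance $n/20$ of $S_A$ has the same image
under $M_1$ as $S_B$. This has probability at most $2^{nh(1/20)-r}$, and $h(1/20)<0.29$. Hence
$\epsilon_{\rm cor}\to0$.

\subsection{The key is secret}
We give Eve all the test data $\tau$ of both parties, which can only increase $\epsilon_{\rm sec}$. Let $M$ be
$M_1$ stacked on $M_2$. Fix $J$, $M$, passing data $\tau$, and the transcripts $t_j$ of the key blocks. For
$\chi\subseteq J$, viewed as a binary vector, define
\[
\Phi_\chi=\ind_\tau\prod_{j\in\chi}\Delta_{t_j}\prod_{j\in J\setminus\chi}F_{t_j}.
\]
By Fourier expansion, the probability of $\tau$, $(t_j)$, $e$ and $MS_B=u$ is
\[
2^{-r-\ell}\sum_{v\in\{0,1\}^{r+\ell}}(-1)^{v\cdot u}R_e[\Phi_{v^TM}].
\]
The term $v=0$ is what a uniform $MS_B$ would give. Bound each other term by (\ref{eve}), with
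$\Delta'$ in place of $\Delta$. The bound is the same for every $u$ and every $\zeta$.

Now sum over $u$, $\tau$ and $(t_j)$, using $\sum_tF_t\equiv1$ and $\sum_t|\Delta'_t|\le W$. The total
deviation of $MS_B$ from uniform is at most
\[
\sum_{v\ne0}\bar Q\Big[\ind_{\rm pass}\prod_{j\in v^TM}W_j\Big].
\]
For $v\neq0$ the vector $v^TM$ is uniform. Also
$\sum_\chi\prod_{j\in\chi}W_j=\prod_{j\in J}(1+W_j)$. So the average over $M$ and $J$ is at most
$2^{r+\ell-n}$ times the left side of (\ref{test}).

Finally, $\epsilon_{\rm sec}$ compares with the true distribution of $M_1S_B$ instead of the uniform one.
By the triangle inequality this costs a factor 2. Therefore
$\epsilon_{\rm sec}\le4\cdot2^{-0.156n}$, and Lemma 1 is proved. \qed

\section{How to make one good bit}\label{good}
Let Alice choose the inputs of a few devices at random, {\it keep them to herself}, and compute a bit
$\alpha=\pm1$ from her inputs and outputs. Let Bob independently do the same on the matching devices and
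get $\beta$. We call this a {\it unit}. With $\omega$ as above, its correlation and its two costs are
\beq
c=P[\omega\alpha\beta],\quad z_A=\|\omega\alpha\|,\quad z_B=\|\omega\beta\|.
\eeq
By (\ref{eve}), $z_A$ and $z_B$ bound Eve's correlation with each bit when the marginal is honest.

\medskip
{\bf Theorem 2.} {\it If some unit has $c>\max(z_A,z_B)$, then $P$ yields key. If some unit has $c>0$ and
$c^2>z_B$, then $P$ yields key with a one-way protocol.}

\subsection{Parity first}
Let each party multiply its bits from $k$ copies of the unit. The result is a new unit, with correlation
$\gamma=c^k$ and costs at most $z_A^k$ and $z_B^k$. All three numbers may be tiny, but their ratios are
amplified. We take $m$ copies of the new unit and call their bits $\alpha_j,\beta_j$.

We need one estimate. Let $G_+,G_-\ge0$ be functions on a unit and let $\mu=P[G_++G_-]$. For
$\sigma\in\{\pm\}^m$, let $G_\sigma$ be the product of $G_{\sigma_j}$ on copy $j$. Then
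\beq
\tfrac12\sum_\sigma\|G_\sigma-G_{-\sigma}\|\le m\,\mu^{m-1}\|G_+-G_-\|. \label{tele}
\eeq
Indeed, flip the signs one at a time. This writes $G_\sigma-G_{-\sigma}$ as a sum of $m$ products. Each has
one factor $\pm(G_+-G_-)$ and $m-1$ nonnegative factors. After taking costs, the sum over $\sigma$
contributes 2 for the first factor and $\mu$ for each of the others.

\subsection{Bob talks}
Bob announces $\beta_1\beta_j$ for all $j$ and sets $\kappa_B=\beta_1$. Alice takes for $\kappa_A$ the majority
of the $m$ bits $\alpha_j\beta_1\beta_j$. The $j$th bit is right exactly when $\alpha_j=\beta_j$. By Hoeffding's
inequality, the honest error probability is at most $e^{-m\gamma^2/2}$.

The transcripts correspond to the strings $\sigma$ with $\sigma_1=+$, and $\Delta_t=G_\sigma-G_{-\sigma}$ with
$G_\pm=\omega(1\pm\beta)/2$. Here $\mu=1$, so (\ref{tele}) gives $\sum_t\|\Delta_t\|\le mz_B^k$. Choose
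$m=\lceil12/\gamma^2\rceil$. The left side of (\ref{goodbit}) is then at most
\[
e^{-6}+13\,(z_B/c^2)^k .
\]
If $c^2>z_B$, this is below $1/100$ for large $k$.

\subsection{Both talk}
Put $z=\max(z_A,z_B)$. In one {\it trial}, Alice announces all the $\alpha_1\alpha_j$ and Bob all the
$\beta_1\beta_j$. The trial succeeds if the two announcements coincide. This means that the products
$\alpha_j\beta_j$ all have the same value $\rho=\pm1$. For honest devices the two cases have probabilities
\[
q_\rho=\Big(\frac{1+\rho\gamma}{2}\Big)^m ,\qquad q=q_++q_- .
\]
Given success, $\alpha_1\neq\beta_1$ with probability $q_-/q\le e^{-2m\gamma}$.

Let $G^\rho_\pm=\omega(1\pm\beta)(1\pm\rho\alpha)/4$. These functions have $\mu=(1+\rho\gamma)/2$, and
\[
\|G^\rho_+-G^\rho_-\|=\tfrac12\|\omega\beta+\rho\,\omega\alpha\|\le z^k .
\]
A successful transcript, weighted by the sign $\beta_1$, is described by
$\sum_\rho(G^\rho_\sigma-G^\rho_{-\sigma})$ with $\sigma_1=+$. By (\ref{tele}), the costs of these functions
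add up to at most
\[
2mz^k\Big(\frac{1+\gamma}{2}\Big)^{m-1}\le4mz^k\,q .
\]

The block protocol performs $L$ trials and takes $\kappa_A=\alpha_1$, $\kappa_B=\beta_1$ from the first
success. If there is none, both bits are $+1$. In $\Delta_t$, all other trials enter as nonnegative factors.
Summed over its transcripts, an earlier failed trial contributes $1-q$ and a later trial contributes 1.
Thus
\[
\sum_t\|\Delta_t\|\le4mz^kq\sum_{i=0}^{L-1}(1-q)^i+(1-q)^L .
\]
Choose $m=\lceil3/\gamma\rceil$. The left side of (\ref{goodbit}) is then at most
\[
e^{-6}+16\,(z/c)^k+(1-q)^L .
\]
If $c>z$, take $k$ large and then $L$ large. With Lemma 1, this proves Theorem 2. \qed

\section{Three inputs: key if and only if nonlocality}\label{three}
Let $x,y\in\{1,2,3\}$. Consider the correlations that are invariant under a common permutation of the inputs
and a common flip of the outputs:
\beq
P(a,b|x,y)=\frac{1+ab\,C_{xy}}4,\quad
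C_{xy}=\begin{cases}C_s&x=y,\\ C_d&x\ne y.\end{cases} \label{trine}
\eeq
Every three-input correlation can be brought to this form by public random relabeling.

\medskip
{\bf Theorem 3.} {\it For a correlation (\ref{trine}) the following are equivalent: it yields key; it is
nonlocal; $|C_s-3C_d|>2$.}
\medskip

{\it Proof.} Suppose $C_s-3C_d>2$. Alice secretly chooses $x=1$ or $x=2$ with equal probability, and sets
$\alpha=a$ or $\alpha=-a$ respectively. Bob does the same. Then $c=(C_s-C_d)/2$, and
\[
2\omega\alpha\equiv A_1-A_2=(A_1+B_3)-(A_2+B_3).
\]
By (\ref{link}), $z_A\le1+C_d$, and symmetrically $z_B\le1+C_d$. The inequality $(C_s-C_d)/2>1+C_d$ is
exactly our hypothesis, so Theorem 2 applies. If $C_s-3C_d<-2$, Bob first flips his outputs.

Suppose $|C_s-3C_d|\le2$. Then $(C_s,C_d)$ lies in the parallelogram with vertices $\pm(1,1)$ and
$\pm(1,-1/3)$. The vertex $(1,1)$ is obtained by always returning a shared random bit. The vertex
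$(1,-1/3)$ is obtained by doing so except on one shared random input, where the bit is flipped. The other
two follow by flipping Bob's output. So $P$ is local.

Finally, a local correlation yields no key. Eve distributes deterministic strategies and keeps a copy.
Given this copy and the transcript, the views of Alice and Bob are independent. So Eve can sample a guess
of $K_B$ that is as good as $K_A$. \qed

\medskip
The expression $C_s-3C_d=C_{11}-C_{12}-C_{31}-C_{32}$ is a CHSH expression. For this family, then, the
conjecture of \cite{Gisin} holds against the most general attack.

\subsection{Noisy singlets}
Mix a singlet, with weight $v$, with white noise, and let Bob flip his outputs. Spin measurements at an
angle $\theta$ have correlation $v\cos\theta$. Three coplanar directions at $120^\circ$, as in Mermin's
device \cite{Mermin}, give $C_s=v$ and $C_d=-v/2$. Hence {\bf this experiment yields key exactly when
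$v>4/5$, which is exactly when it is nonlocal}.

The privacy of the inputs is essential here, by the convex combination attack of \cite{Farkas21}. Let Eve
mix the correlation $v=1$, with weight $\nu=5v-4$, and the local correlation $v=4/5$, whose strategies she
knows. Once the inputs are announced, she knows the outputs of the local rounds. Every output pair has
probability at least $(1-\nu)/20$ of occurring in a local round, and at most $\nu/2$ in a nonlocal one. If
$\nu\le1/11$, she can therefore pool the nonlocal rounds with some local ones so that the outputs in the
pool are uniform. Alice and Bob are then independent given her data. So protocols that begin by announcing
all inputs fail for $v\le9/11$.

Five directions tolerate slightly more noise. Let input $x\in\{0,\dots,4\}$ measure at the angle $x\pi/5$,
on both sides. Let each party secretly choose input 0 or 1 with equal probability, and keep the output as
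its bit. Then $c=v(1+\cos\frac\pi5)/2$, and
\begin{align*}
2\omega\alpha\equiv A_1+A_0={}&(A_1-B_2)+(B_2-A_3)\\
&+(A_3-B_4)+(B_4+A_0).
\end{align*}
Each link costs at most $1-v\cos\frac\pi5$, so $z_A$ and $z_B$ are at most $2(1-v\cos\frac\pi5)$. By
Theorem 2 there is a key whenever
\beq
v>\frac{4}{1+5\cos(\pi/5)}\approx0.7929 .
\eeq
This is 20.7\% of white noise, to be compared with 2.7\% in \cite{MRCWB} and less than 8\% in \cite{HRW}.

\section{Two inputs: back to the CHSH correlation}\label{two}
We return to (\ref{iso}). Any correlation with binary inputs and outputs and CHSH value $2+2p$ can be brought
to this form by public random relabeling \cite{MAG}. So the positive statements below hold for all of them.

\medskip
{\bf Theorem 4.} {\it The correlation (\ref{iso}) yields key if $p>3-2\sqrt2$, that is, if its CHSH value
exceeds $8-4\sqrt2\approx2.343$. It yields key with a one-way protocol if and only if $p>\sqrt5-2$.}

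\subsection{Taking turns at hiding the input}
Let Alice input $x=0$, while Bob inputs a secret uniform $y$. Let $\alpha=a$ and $\beta=b$. This is the CHSH
protocol of \cite{AGM,Gisin}, with Alice's input agreed in advance instead of announced. It has $c=E$, and
\begin{align*}
2\omega\beta&\equiv B_0+B_1=(B_0-A_1)+(B_1+A_1),\\
2\omega\alpha&\equiv2A_0=(A_0-B_0)+(A_0-B_1)+(B_0+B_1).
\end{align*}
Each of the four links costs at most $1-E$. Hence
\beq
z_B\le1-E,\qquad z_A\le2(1-E).
\eeq
The one-way condition of Theorem 2 holds if $E^2>1-E$, which is $p>\sqrt5-2$.

For two-way discussion, Alice's cost is the obstacle. So we form a unit from two pairs: Bob hides his input
on the first, Alice hides hers on the second, and each multiplies the two outputs. Now $c=E^2$, while both
costs are at most $2(1-E)^2$. Theorem 2 applies if $E>\sqrt2\,(1-E)$, which is $p>3-2\sqrt2$.

\subsection{One-way protocols can do no better}\label{oneway}
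Let $E^2\le1-E$. An individual attack suffices. In each round Eve supplies, with probability $p$, a PR box,
meaning (\ref{iso}) with $E=1$. Otherwise she supplies, uniformly at random, one of the eight deterministic
strategies with CHSH value 2. The marginal is (\ref{iso}) \cite{AGM}. Each of Bob's four response functions
$(b_0,b_1)$ occurs in two of the eight strategies. Eve records $Z_i$, which is Bob's response function in
round $i$, or a blank for a PR box.

Bob receives no message, so we may assume that he uses all his devices first, adaptively if he wishes. Let $Y$
be his inputs and outputs, $T$ his messages and $K$ the first bit of his key. Put
$X_i(x)=b_i(-1)^{xy_i}$. Given $(Y,T,K)$, the rounds are independent and behave as follows.
\begin{itemize}
\item On input $x$, Alice's device $i$ returns $X_i(x)$ through a binary symmetric channel of correlation $E$.
\item With probability $(1-p)/2=1-E$, the record $Z_i$ has $b_0=b_1$ and reveals $X_i(0)$. With the same
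probability it has $b_0=-b_1$ and reveals $X_i(1)$. These probabilities do not depend on $Y$.
\end{itemize}
For any input distribution, that channel contracts mutual information by a factor $E^2$ \cite{AG}. So for any
joint distribution of $(K,Y)$ and any $x$,
\beq
I(K;a_i)\le E^2\,I(K;X_i(x))\le I(K;Z_i). \label{single}
\eeq

We claim that, for any joint distribution of $(K,Y)$, every adaptive strategy of Alice has
$I(K;\text{view})\le I(K;Z)$. We use induction on $N$, as in the theory of less noisy channels \cite{KM}. Fix
her private randomness, and let $i$ be the first device she uses. Write $Z'$ for all records except $Z_i$.
Conditioning on $a_i$ or on $Z'$ changes only the distribution of $(K,Y)$, and not the remaining channels. So
the induction hypothesis and then (\ref{single}) give
\begin{align*}
I(K;\text{view})&\le I(K;a_i)+I(K;Z'|a_i)\\
&=I(K;Z')+I(K;a_i|Z')\\
&\le I(K;Z')+I(K;Z_i|Z')=I(K;Z).
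\end{align*}

Apply the claim conditionally on $T$, and let $\delta$ be the probability that Alice guesses $K$ wrongly. By
Fano's inequality,
\[
H(K|T,Z)\le H(K|T,\text{view})\le h(\delta).
\]
If the abort probability and $\epsilon_{\rm cor}$ tend to 0, so does $\delta$. Eve then learns $K$, so not even
one secret bit is produced. This completes the proof of Theorem 4. \qed

\medskip
The value $0.236$, reached in \cite{Scarani} against individual attacks, is thus optimal for one-way
protocols, and it is also the threshold for general attacks.

\subsection{Why parity must come first}\label{attack}
In textbook advantage distillation, Alice's inputs are public and she announces blocks of $m\ge2$ rounds in
which her outputs are equal. Against individual attacks this gives a key for $p>1/5$ \cite{AGM,Scarani}. A
general attack is much stronger.

\medskip
{\bf Theorem 5.} {\it Let $p\le\sqrt5-2$. There is a no-signaling attack, with independent copies of
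(\ref{iso}) as marginal, in which Eve learns Alice's bit in every such block with certainty.}
\medskip

{\it Proof.} Eve attacks two rounds of each block. The correlation (\ref{iso}) is invariant under flipping $x$
while multiplying $b$ by $(-1)^y$, so we may assume that Alice's inputs there are 0. Put $u=E/(1+E)$ and
$w=E/(1-E)$, and note that $w<2$. Call a round with $x=1$ {\it won} if $ab=(-1)^y$, and {\it lost} otherwise.
Define two functions on one round:
\[
\begin{array}{c|ccc}
 &\ x=0\ &\ x=1,\text{ won}\ &\ x=1,\text{ lost}\ \\ \hline
o& a& ub& wb\\
f& 1/2& 3u/2& 1-w/2
\end{array}
\]
The pointwise product $Po$ equals $(a+Eb)/4$ for $x=0$ and $Eb/4$ for $x=1$. The product $Pf$ equals
$(1+abE)/8$ for $x=0$, while for $x=1$ it equals $3E/8$ if won and $(2-3E)/8$ if lost. Both arrays satisfy the
no-signaling equations.

On two rounds, let $\phi=o\otimes f+f\otimes o$. According to the columns of the two rounds, $|\phi|$ is at most
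\[
\begin{array}{llllll}
(1,1):&1,\quad&(1,2):&2u,\quad&(1,3):&1,\\
(2,2):&3u^2,\quad&(2,3):&u(1+w),\quad&(3,3):&w(2-w).
\end{array}
\]
All six values are at most 1, because $u\le1/2$ and $u(1+w)=E/(1-E^2)\le1$. Hence
$R_\pm=(P\otimes P)(1\pm\phi)/2$ are boxes that sum to $P\otimes P$. They define a measurement for Eve.

When both of Alice's inputs are 0, $\phi=(a_1+a_2)/2$. So if $a_1=a_2$, Eve's outcome equals $a_1$. The
measurements for disjoint blocks combine by taking products. Any family of such decompositions of one
marginal forms a no-signaling extension, so Eve can choose hers after hearing the blocks. \qed

\medskip
For $1/5<p\le\sqrt5-2$, the same protocol is therefore secure against individual attacks and completely
insecure against general ones. In section \ref{good} the parity step prevents this, by making the total cost
of a trial small before anything is announced.

\section{Conclusion}\label{concl}
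The no-signaling principle protects much noisier correlations than earlier proofs could show. The
isotropic CHSH correlation gives a key against general attacks for $p>0.172$, and with one-way discussion
exactly for $p>0.236$. Both values lie inside the quantum range and below the $0.318$ that \cite{Gisin}
reported for individual attacks. For symmetric three-input correlations, the threshold for secrecy is the
threshold for nonlocality itself.

Our results concern thresholds. The rates we prove are positive but very small, and we have not optimized
them. As in all the general proofs cited in section \ref{history}, the devices within each laboratory must not
signal to each other. We have also not determined the two-way threshold of (\ref{iso}). Against individual
attacks one can go down to $p\approx0.09$, by adding noise before advantage distillation. Theorem 5 shows that
such proofs do not automatically extend to general attacks. Does any protocol resist them below
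$3-2\sqrt2$?

\begin{thebibliography}{99}
\bibitem{Ekert} A. K. Ekert, Phys. Rev. Lett. {\bf 67}, 661 (1991).
\bibitem{Gisin} N. Gisin, {\it Can relativity be considered complete? From Newtonian nonlocality to quantum
nonlocality and beyond}, quant-ph/0512168.
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).
\bibitem{AGM} A. Ac\'{\i}n, N. Gisin and Ll. Masanes, Phys. Rev. Lett. {\bf 97}, 120405 (2006).
\bibitem{BHK} J. Barrett, L. Hardy and A. Kent, Phys. Rev. Lett. {\bf 95}, 010503 (2005).
\bibitem{Scarani} V. Scarani, N. Gisin, N. Brunner, Ll. Masanes, S. Pino and A. Ac\'{\i}n, Phys. Rev. A
{\bf 74}, 042339 (2006).
\bibitem{AMP} A. Ac\'{\i}n, S. Massar and S. Pironio, New J. Phys. {\bf 8}, 126 (2006).
\bibitem{Masanes} Ll. Masanes, Phys. Rev. Lett. {\bf 102}, 140501 (2009).
\bibitem{HRW} E. H\"anggi, R. Renner and S. Wolf, EUROCRYPT 2010; arXiv:0911.4171.
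\bibitem{MRCWB} Ll. Masanes, R. Renner, M. Christandl, A. Winter and J. Barrett, IEEE Trans. Inf. Theory
{\bf 60}, 4973 (2014).
\bibitem{Farkas21} M. Farkas, M. Balanz\'o-Juand\'o, K. {\L}ukanowski, J. Ko{\l}ody\'nski and A. Ac\'{\i}n,
Phys. Rev. Lett. {\bf 127}, 050503 (2021).
\bibitem{WBC} L. Wooltorton, P. Brown and R. Colbeck, Phys. Rev. Lett. {\bf 132}, 210802 (2024).
\bibitem{Farkas24} M. Farkas, Phys. Rev. Lett. {\bf 132}, 210803 (2024).
\bibitem{HKW} Hari Krishnan SV and A. Winter, arXiv:2608.22603.
\bibitem{SV} A. Sahai and S. Vadhan, J. ACM {\bf 50}, 196 (2003).
\bibitem{HR} T. Holenstein and R. Renner, CRYPTO 2005, LNCS {\bf 3621}, 478.
\bibitem{Maurer} U. M. Maurer, IEEE Trans. Inf. Theory {\bf 39}, 733 (1993).
\bibitem{Holenstein} T. Holenstein, {\it Key agreement from weak bit agreement}, STOC 2005.
\bibitem{HRW0} E. H\"anggi, R. Renner and S. Wolf, arXiv:0906.4760.
\bibitem{Mermin} N. D. Mermin, Am. J. Phys. {\bf 49}, 940 (1981).
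\bibitem{MAG} Ll. Masanes, A. Ac\'{\i}n and N. Gisin, Phys. Rev. A {\bf 73}, 012112 (2006).
\bibitem{AG} R. Ahlswede and P. G\'acs, Ann. Probab. {\bf 4}, 925 (1976).
\bibitem{KM} J. K\"orner and K. Marton, {\it Comparison of two noisy channels}, in Topics in Information Theory
(North-Holland, 1977), p. 411.
\end{thebibliography}

\end{document}
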